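# A short proof that split affine ıquantum groups degenerate to twisted Yangians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu, Wang and Zhang proved that the twisted Yangian of split type, in its Drinfeld presentation, is an associated graded algebra of the affine ıquantum group. They also obtained a PBW basis and a reduced presentation. We give a short proof of all three results, including type $G_2$ and the explicit current Serre relations. The proof places the twisted Yangian and the classical limit of the ıquantum group in one two-parameter family.

## 1. Introduction

**Known results.** The degeneration of quantum loop algebras to Yangians was stated by Drinfeld [D] and proved in [GM] and [GTL]. Its analogue for split affine ıquantum groups is the main theorem of Lu, Wang and Zhang [LWZ]. Their proof has four parts:

- two presentations of the twisted current algebra (§2 there);
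- a linear independence argument adapted from [GM] (§4);
- a verification of the relations by iterated finite differences and expansions of rational generating series, starting from the general quantum current Serre relations of [LW, Z] (§§5–6);
- a separate treatment of $G_2$ (§7).

I know of no other proof of this theorem. Among related results, type AI was treated by Gauss decomposition in [LWZ2], and the degeneration method was extended to quasi-split types in [LZ]. Lu embedded the twisted Yangian in the Yangian outside type $G_2$ [L1]. He later proved a uniform PBW theorem for twisted Yangians defined inside the Yangian, using its coproduct and PBW theorem [L2]. Regelskis [R] derived current Serre relations in types BI, CI, DI from the $R$-matrix presentation; his isomorphism theorem uses the PBW theorem of [LWZ].

**What is new.** The theorem is that of [LWZ]. The proof is new, and it is simpler in three ways.

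1. We write the relations exactly in a Rees algebra $R$ over $\mathbb C[\epsilon,\hbar]$. Setting $\epsilon=0$ gives the reduced twisted Yangian relations, with no inductions or error estimates.
2. One spanning lemma gives both halves of the PBW theorem, in all types. Applied to the twisted Yangian, it gives spanning. Applied to $R/\hbar R$, it gives linear independence.
3. The current Serre relations follow afterwards from two short commutator identities. The general quantum current Serre relations are never used.

The inputs are the Drinfeld relations of the ıquantum group and its classical limit map, both of which are needed to state the theorem. Beyond these we use only basic facts on simple Lie algebras and the PBW theorem for Lie algebras.

**Credit for ideas.** Rees algebras are a standard tool in this subject; see for example [W]. Presentations like that in Lemma 3 are known (compare [E]), and our proof is the $\mathfrak{sl}_2$ argument behind Serre's theorem. Propagating Serre relations by derivations goes back to Levendorskii [Le] and is used classically in [LWZ, §2.6]. The multipliers $Q$ in Section 6 are rational versions of those in [LW, Z].

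## 2. The theorem

Let $\mathfrak g$ be a complex simple Lie algebra with Cartan subalgebra $\mathfrak h$, Chevalley generators $e_i^\pm,\alpha_i^\vee$ $(i\in I)$, Cartan matrix $c_{ij}=\alpha_j(\alpha_i^\vee)$ and coprime symmetrizers $d_i$. Let $\omega(e_i^\pm)=-e_i^\mp$ be the Chevalley involution. Write $\{a,b\}=ab+ba$, and put
$$\Lambda=\mathbb C[t^{\pm1}],\qquad J=(t-1)\Lambda,\qquad \bar f(t)=f(t^{-1}).$$
For $c_{ij}=0,-1,-2,-3$ respectively, put
$$P_{ij}(z)=z,\quad z^2+1,\quad z^3+4z,\quad z^4+10z^2+9 .$$
For each positive root $\alpha$, fix $i_1,\dots,i_p$ such that $[e^+_{i_1},[\dots,[e^+_{i_{p-1}},e^+_{i_p}]\dots]]$ is a nonzero vector of weight $\alpha$. For any family of elements $u_{i,k}$, set
$$u_{\alpha,k}=\operatorname{ad}u_{i_1,0}\cdots\operatorname{ad}u_{i_{p-1},0}\,(u_{i_p,k}).$$

### The ıquantum group

Let $v_i=v^{d_i}$ and $[m]_i=(v_i^m-v_i^{-m})/(v_i-v_i^{-1})$. Given $i,j$, write $q=v_i^{c_{ij}}$. By [LW, Z], the split affine ıquantum group $\mathbf U^\imath$ is generated over $\mathbb C(v)$ by elements $B_{i,k}$ $(k\in\mathbb Z)$ and $H_{i,m}$ $(m\ge1)$. Define $\Theta_{i,m}$ by
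$$\boldsymbol\Theta_i(z)=(v_i-v_i^{-1})\sum_{m\ge0}\Theta_{i,m}z^m=\exp\Big((v_i-v_i^{-1})\sum_{m\ge1}H_{i,m}z^m\Big),$$
and put $\Theta_{i,m}=0$ for $m<0$. The following relations hold:
$$[H_{i,m},H_{j,n}]=0,\qquad [H_{i,m},B_{j,l}]=\tfrac{[mc_{ij}]_i}{m}(B_{j,l+m}-B_{j,l-m}),\tag{U1}$$
$$\begin{aligned}&qB_{i,k}B_{j,l+1}-B_{j,l+1}B_{i,k}-B_{i,k+1}B_{j,l}+qB_{j,l}B_{i,k+1}\\&\qquad=\delta_{ij}(\Theta_{i,l-k+1}-\Theta_{i,l-k-1}+\Theta_{i,k-l+1}-\Theta_{i,k-l-1}).\end{aligned}\tag{U2}$$
Of the Serre relations, we need only the following consequence of the equal-index ones.

**(U3)** For $i\ne j$ there is a relation $\sum_{a,b}\xi_{ab}(v)B_{i,0}^aB_{j,l}B_{i,0}^b=0$, with $\xi_{ab}\in\mathbb Z[v^{\pm1}]$ independent of $l$, whose left side becomes $P_{ij}(\operatorname{ad}B_{i,0})B_{j,l}$ when the coefficients are evaluated at $v=1$.

This is the normalization of [LWZ, §3.1]. It is obtained from [Z, §3.1] by setting the central generators equal to $1$ and multiplying $\boldsymbol\Theta_i(z)$ by $(1-v_i^{-2}z^2)/(1-z^2)$.

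Let $\mathcal A=\mathbb C[v]_{(v-1)}$, and let $A$ be the $\mathcal A$-subalgebra generated by the $B_{i,k}$ and the $\Theta_{i,m}$ with $m\ge1$. The classical limit ([Ko, §10], [LW, §3.6]) is a homomorphism $\psi:A\to U(\mathfrak g\otimes\Lambda)$ with
$$\psi(v)=1,\qquad \psi(B_{i,k})=e_i^-t^{-k}-e_i^+t^k,\qquad \psi(\Theta_{i,m})=\alpha_i^\vee(t^m-t^{-m}).$$

The filtration of [LWZ, §4.4] is defined as follows.

- $W$ is the $\mathbb C$-span of the $B_{\alpha,k}$ and the $\Theta_{i,m}$ with $m\geq1$.
- $\mathfrak k_m$ is the span of the elements $gf+\omega(g)\bar f$ with $g\in\mathfrak g$ and $f\in J^m$.
- $\mathcal K_m$ is the ideal of $A$ generated by $W\cap\psi^{-1}(\mathfrak k_m)$.
- $\mathbf K_m$ is the sum of the ideals $(v-v^{-1})^{m_0}\mathcal K_{m_1}\cdots\mathcal K_{m_p}$ with $m_0+\dots+m_p\ge m$. The empty product is $A$, so $\mathbf K_m=A$ for $m\le0$.

Then $G=\bigoplus_{m\ge0}\mathbf K_m/\mathbf K_{m+1}$ is a $\mathbb C[\hbar]$-algebra, where $\hbar$ is the class of $v-v^{-1}$ in degree $1$.

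### The twisted Yangian

Let $\mathbf Y'$ be the $\mathbb C[\hbar]$-algebra with generators $b_{i,r},h_{i,s}$ $(r,s\ge0)$, where $h_{i,s}=0$ for even $s$, and the following relations. Here $\kappa=\hbar d_ic_{ij}/2$.
$$[h_{i,s},h_{j,r}]=0,\tag{Y1}$$
$$[h_{i,1},b_{j,r}]=2c_{ij}b_{j,r+1},\tag{Y2}$$
$$[h_{i,s+2},b_{j,r}]=[h_{i,s},b_{j,r+2}]+2\kappa\{h_{i,s},b_{j,r+1}\}+\kappa^2[h_{i,s},b_{j,r}],\tag{Y3}$$
$$[b_{i,s},b_{j,r+1}]-[b_{i,s+1},b_{j,r}]+\kappa\{b_{i,s},b_{j,r}\}=2\delta_{ij}(-1)^sh_{i,r+s+1},\tag{Y4}$$
$$P_{ij}(\operatorname{ad}b_{i,0})\,b_{j,r}=0\qquad(i\ne j).\tag{Y5}$$
It is equivalent to impose (Y5) only for $r=0$, as in [LWZ, Theorem C]. Indeed, the Cartan matrix is invertible, so a linear combination of the $\operatorname{ad}h_{k,1}$ sends $b_{l,r}$ to $\delta_{lj}b_{j,r+1}$.

In type $G_2$, the twisted Yangian $\mathbf Y$ is defined to be $\mathbf Y'$. In the other types it is defined by replacing (Y5) with the current Serre relations, which we now state.

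Define $\mathbb C[\hbar]$-linear maps by $b_i(x^r)=b_{i,r}$ and $h_i(x^s)=h_{i,s}$. For $i\neq j$ and $r\ge0$, put
$$n=1-c_{ij},\qquad \eta=\hbar d_i,\qquad Y=b_{j,r},\qquad Z=b_{j,r+1},$$
$$S(k_1,\dots,k_n)=\sum_{\pi\in\mathfrak S_n}\operatorname{ad}b_{i,k_{\pi(1)}}\cdots\operatorname{ad}b_{i,k_{\pi(n)}}(Y).$$
The current Serre relations are
$$S=0\quad(n=1),\qquad S=T\quad(n=2),\qquad S=\operatorname{Cyc}T\quad(n=3),\tag{Y6}$$
where $\operatorname{Cyc}$ sums over the three cyclic permutations of $(k_1,k_2,k_3)$. Here $T(k_1,\dots,k_n)=0$ if $k_{n-1}+k_n$ is odd. If $k_{n-1}+k_n=2N$, then
$$T(k_1,k_2)=(-1)^{k_2+1}\Big(2(\tfrac\eta2)^{2N}Y+\sum_{s=0}^{N-1}(\tfrac\eta2)^{2s}\big([Z,h_{i,2N-2s-1}]+\eta\{h_{i,2N-2s-1},Y\}\big)\Big),$$
$$T(k_1,k_2,k_3)=(-1)^{k_3+1}\Big(8[b_i(\rho^Nx^{k_1}),Y]+\frac13\sum_{s=0}^{N-1}E(\rho^sx^{k_1},h_{i,2N-2s-1})\Big).$$
In the last formula $\rho=\eta^2-x^2/3$ and, with $X=b_i(f)$ and $X'=b_i(xf)$,
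$$\begin{aligned}E(f,H)={}&3[[X,Z],H]+[[X',Y],H]+6[X,[Z,H]]+2[X',[Y,H]]\\&+3\eta[\{X,H\},Y]+9\eta[X,\{H,Y\}].\end{aligned}$$
Since $d_i=1$ when $n=3$, expanding the powers of $\rho$ gives exactly [LWZ, Definition 4.1].

**Theorem** ([LWZ, Theorems A, B, C]).

**(A)** There is an isomorphism of $\mathbb C[\hbar]$-algebras $\Phi:\mathbf Y\to G$ sending $b_{i,r}$ and $h_{i,r}$ to the classes in $\mathbf K_r/\mathbf K_{r+1}$ of
$$\sum_{k=0}^r(-1)^{r-k}\binom rkB_{i,k+1}\qquad\text{and}\qquad\sum_{k=0}^r(-1)^{r-k}\binom rk\Theta_{i,k+1}.$$

**(B)** For any total order, the ordered monomials in the $b_{\alpha,r}$ $(r\geq 0)$ and $h_{i,s}$ ($s$ odd) form a $\mathbb C[\hbar]$-basis of $\mathbf Y$.

**(C)** The identity on generators gives an isomorphism $\mathbf Y'\cong\mathbf Y$.

Sections 3–5 prove (A) and (B) for $\mathbf Y'$. Section 6 proves (C).

## 3. The two-parameter family

Define linear maps on $\Lambda$ by
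$$B_\alpha(t^k)=B_{\alpha,k},\qquad \Theta_i(t^{\pm m})=\pm\Theta_{i,m}\quad(m\ge1),\qquad \Theta_i(1)=0,$$
and write $B_i=B_{\alpha_i}$. Thus $\Theta_i(\bar f)=-\Theta_i(f)$.

Put $\lambda_r=(t-1)^rt^{-\lfloor r/2\rfloor}$. Each of $\lambda_0,\lambda_1,\lambda_2,\dots$ introduces one new power of $t$, so they form a basis of $\Lambda$. Those with $r\ge m$ form a basis of $J^m$.

**Lemma 1.** The elements $\psi B_\alpha(\lambda_r)$ $(r\ge0)$ and $\psi\Theta_i(\lambda_s)$ ($s$ odd) of $\mathfrak g\otimes\Lambda$ are linearly independent. The ideal $\mathcal K_m$ is generated by the spaces $B_i(J^m)$ and $\Theta_i(J^m)$.

*Proof.* Let $g_\alpha=\operatorname{ad}(e^-_{i_1}-e^+_{i_1})\cdots\operatorname{ad}(e^-_{i_{p-1}}-e^+_{i_{p-1}})(-e^+_{i_p})$. Then
$$\psi\Big(\sum_\alpha B_\alpha(f_\alpha)+\sum_i\Theta_i(f_i)\Big)=\sum_\alpha\big(g_\alpha f_\alpha+\omega(g_\alpha)\bar f_\alpha\big)+\sum_i\alpha_i^\vee(f_i-\bar f_i).\tag{1}$$
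The element $g_\alpha$ is a nonzero vector of weight $\alpha$, plus weight vectors whose heights have absolute value less than $\operatorname{ht}\alpha$. So the $g_\alpha$, $\omega(g_\alpha)$ and $\alpha_i^\vee$ form a basis of $\mathfrak g$. The first claim follows, because $\lambda_{2k+1}-\bar\lambda_{2k+1}=\lambda_2^k(t-t^{-1})$.

It also follows that (1) lies in $\mathfrak k_m$ exactly when all $f_\alpha$ and $f_i-\bar f_i$ lie in $J^m$. Since $2\Theta_i(f)=\Theta_i(f-\bar f)$, we get
$$W\cap\psi^{-1}(\mathfrak k_m)=\sum_\alpha B_\alpha(J^m)+\sum_i\Theta_i(J^m).$$
This gives the second claim. ∎

Let $\epsilon$ be a central indeterminate, and form the Rees algebras
$$R=\bigoplus_{m\in\mathbb Z}\epsilon^{-m}\mathbf K_m\subset A[\epsilon^{\pm1}],\qquad \mathcal O=\bigoplus_{m\in\mathbb Z}\epsilon^{-m}J^{\max(m,0)}\subset\Lambda[\epsilon^{\pm1}].$$
Then $R/\epsilon R=G$. Put
$$\hbar=\frac{v-v^{-1}}\epsilon,\qquad \gamma=\frac{q-1}\epsilon,\qquad x=\frac{t-1}\epsilon,\qquad w=\frac{x^2}t,\qquad \phi_r=\epsilon^{-r}\lambda_r .$$
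We have $\mathcal O=\mathbb C[\epsilon,x,t^{-1}]$, $\bar x=-x/t$ and $\bar w=w$. The elements $\phi_{2k}=w^k$ and $\phi_{2k+1}=w^kx$ form a $\mathbb C[\epsilon]$-basis of $\mathcal O$.

Extend $B_\alpha$ and $\Theta_i$ linearly over $\mathcal A[\epsilon^{\pm1}]$. Note that $\Theta_i(\phi_s)=0$ for even $s$. By Lemma 1, $R$ is generated over $\mathcal A[\epsilon]$ by $\hbar$ and the spaces $B_i(\mathcal O)$, $\Theta_i(\mathcal O)$. Since $v-1=\epsilon\hbar\,v/(v+1)$, the ring $\mathcal A$ acts on both $R/\epsilon R$ and $R/\hbar R$ by evaluation at $v=1$.

**Lemma 2.** Put $w_+=(x+\gamma t)^2/(qt)$ and $w_-=(x-\gamma)^2/(qt)$. For $f,g\in\mathcal O$, the following hold in $R$:
$$[\Theta_i(f),\Theta_j(g)]=0,\tag{R1}$$
$$[\Theta_i(x),B_j(g)]=[c_{ij}]_i\,B_j((x-\bar x)g),\tag{R2}$$
$$[\Theta_i(wf),B_j(g)]=\Theta_i(f)B_j(w_+g)-B_j(w_-g)\Theta_i(f),\tag{R3}$$
$$\begin{aligned}&[B_i(f),B_j(xg)]-[B_i(xf),B_j(g)]+\gamma\big(B_i(f)B_j(tg)+B_j(g)B_i(tf)\big)\\&\qquad=\delta_{ij}\Theta_i((x-\bar x)\bar fg),\end{aligned}\tag{R4}$$
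$$P_{ij}(\operatorname{ad}B_i(1))B_j(g)\in\epsilon\hbar R\qquad(i\ne j).\tag{R5}$$

*Proof.* (R1) and (R5) are immediate from (U1) and (U3). For $f=t^k$ and $g=t^l$, the right side of (U2) is $\delta_{ij}\Theta_i((t-t^{-1})\bar fg)$. So (R4) is (U2) divided by $\epsilon$.

Put $\tau(u)=u+u^{-1}$ and $N(u)=1-\tau(u)z+z^2$. Then
$$\exp\sum_{m\ge1}\frac{(q^m-q^{-m})(t^m-t^{-m})}{m}z^m=\frac{N(t/q)}{N(qt)}.$$
Hence exponentiating the second relation in (U1) gives
$$\boldsymbol\Theta_i(z)\,B_j(N(qt)g)=B_j(N(t/q)g)\,\boldsymbol\Theta_i(z).$$
The coefficient of $z$ gives (R2). For $k\ge1$, the coefficient of $z^{k+1}$ gives
$$[\Theta_i(\tau(t)f),B_j(g)]=\Theta_i(f)B_j(\tau(qt)g)-B_j(\tau(t/q)g)\Theta_i(f)$$
with $f=t^k$; for $k=1$ we use that $\Theta_{i,0}$ is a scalar. Both sides change sign under $f\mapsto\bar f$, so the identity holds for all $f$. Subtract $2[\Theta_i(f),B_j(g)]$, use $\tau(u)-2=(u-1)^2/u$, and divide by $\epsilon^2$. This gives (R3). ∎

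Modulo $\epsilon$ we have $\mathcal O/\epsilon\mathcal O=\mathbb C[x]$ and
$$t=q=1,\qquad \bar x=-x,\qquad \gamma=\kappa,\qquad \phi_r=x^r,\qquad w_\pm=(x\pm\kappa)^2 .$$
So for $f=x^s$ and $g=x^r$, relations (R1)–(R5) become (Y1)–(Y5). We obtain a homomorphism
$$\Phi:\mathbf Y'\to G,\qquad b_{i,r}\mapsto B_i(x^r),\qquad h_{i,s}\mapsto\Theta_i(x^s).$$
It is surjective by the description of the generators of $R$. It is the map in (A), because the two sums there are $\epsilon^rB_i(tx^r)$ and $\epsilon^r\Theta_i(tx^r)$.

## 4. One spanning lemma

**Lemma 3.** Let $L$ be the complex Lie algebra with generators $y_i(f)$, linear in $f\in\mathcal O$, and relations

(a) $[y_i(f),y_j(g)]=[y_i(1),y_j(fg)]$ for all $i,j$;

(b) $(\operatorname{ad}y_i(1))^{1-c_{ij}}y_j(g)=0$ for $i\ne j$.

Then the homomorphism $\pi:L\to\mathfrak g\otimes\mathcal O$, $y_i(f)\mapsto e_i^+f$, is injective. Consequently $L$ is spanned by the elements $\operatorname{ad}y_{i_1}(1)\cdots\operatorname{ad}y_{i_{p-1}}(1)\,y_{i_p}(f)$ attached to the positive roots.

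*Proof.* Put $E_k=\operatorname{ad}y_k(1)$, and grade $L$ by $\deg y_i(f)=\alpha_i$. By (a), $[y_i(f),y_i(g)]$ is symmetric in $f$ and $g$, hence zero. Using (a) again, $\operatorname{ad}y_i(f_1)\cdots\operatorname{ad}y_i(f_m)\,y_j(g)$ depends only on the product $f_1\cdots f_mg$. So the rule $[h\otimes f,y_j(g)]=\alpha_j(h)y_j(fg)$ respects (a) and (b), and defines a semidirect product $\mathfrak b=(\mathfrak h\otimes\mathcal O)\ltimes L$.

We claim that $F_ky_j(g)=-\delta_{jk}\,\alpha_k^\vee\otimes g$ defines a derivation $F_k:L\to\mathfrak b$. Define it first on the free Lie algebra. If $u$ has degree $\beta$ and $F_ku=0$, the Leibniz rule gives
$$F_kE_k^mu=-m\big(\beta(\alpha_k^\vee)+m-1\big)E_k^{m-1}u.\tag{2}$$
Relation (a) is respected because
$$F_k[y_i(f),y_j(g)]=-\delta_{ki}c_{ij}\,y_j(fg)+\delta_{kj}c_{ji}\,y_i(fg).$$
The left side of (b) is killed by $F_i$, by (2). The derivation $F_j$ sends it to $c_{ji}E_i^{-c_{ij}}y_i(g)=0$, and the other $F_k$ kill it trivially. This proves the claim.

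Extend $\pi$ to $\mathfrak b$ by the identity on $\mathfrak h\otimes\mathcal O$. Then $\pi F_k=\operatorname{ad}(e_k^-)\,\pi$, as one checks on generators. Suppose $u\ne0$ is a homogeneous element of $\ker\pi\subset L$ whose degree $\beta$ has minimal height. That height is at least $2$, so each $F_ku$ lies in $L$ and is killed by $\pi$. By minimality, $F_ku=0$ for all $k$.

Since $(\beta,\beta)>0$, we have $\beta(\alpha_k^\vee)>0$ for some $k$. Then (2) shows that $E_k^mu\ne0$ for all $m$. But $E_k$ is a derivation that is nilpotent on each generator, so it is locally nilpotent. This is a contradiction. ∎

By *standard monomials* we mean the ordered monomials in the $B_\alpha(\phi_r)$ $(r\ge0)$ and $\Theta_i(\phi_s)$ ($s$ odd), for a fixed total order.

**Lemma 4 (spanning).** Let $C$ be a $\mathbb C[\epsilon]$-algebra generated by the images of $\mathbb C[\epsilon]$-linear maps $B_i,\Theta_i:\mathcal O\to C$. Assume that $\Theta_i(\phi_s)=0$ for even $s$, and that (R1)–(R5) hold with $v=1$ and $\hbar=\gamma=0$. Then the standard monomials span $C$ over $\mathbb C[\epsilon]$.

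*Proof.* By (R1), $\mathfrak t=\sum_i\Theta_i(\mathcal O)$ is an abelian Lie algebra. Since now $w_\pm=w$, (R3) and (R2) give
$$[\Theta_i(w^kx),B_j(g)]=[\Theta_i(x),B_j(w^kg)]\in B_j(\mathcal O).$$
Thus $[\mathfrak t,B_j(\mathcal O)]\subset B_j(\mathcal O)$.

Consider the elements $u\in\mathcal O$ such that
$$[B_i(uf),B_j(g)]\equiv[B_i(f),B_j(ug)]\pmod{\mathfrak t}\qquad\text{for all }f,g.\tag{3}$$
They form a $\mathbb C[\epsilon]$-subalgebra. It contains $x$ by (R4), hence $t=1+\epsilon x$. Replacing $f,g$ by $f/t,g/t$ shows that it contains $t^{-1}$. So (3) holds for all $u\in\mathcal O$.

Let $\mathfrak l_m$ be the sum of $\mathfrak t$ and the span of all iterated brackets of at most $m$ elements $B_i(f)$. Then $[\mathfrak l_m,\mathfrak l_{m'}]\subset\mathfrak l_{m+m'}$. The Lie algebra $\bigoplus_{m\ge1}\mathfrak l_m/\mathfrak l_{m-1}$ is generated by the classes of the $B_i(f)$. These satisfy (a) by (3), and (b) by (R5). Lemma 3 and induction on $m$ now give
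$$\bigcup_m\mathfrak l_m=\mathfrak t+\sum_\alpha B_\alpha(\mathcal O).$$
So the $B_\alpha(\phi_r)$ and $\Theta_i(\phi_s)$ span a Lie algebra over $\mathbb C[\epsilon]$ that generates $C$. Their ordered monomials therefore span $C$. ∎

## 5. Proof of (A) and (B) for $\mathbf Y'$

**Spanning.** Apply Lemma 4 to $C=\mathbf Y'/\hbar\mathbf Y'$, with $\epsilon$ acting as zero and with the maps $b_i,h_i$ on $\mathcal O/\epsilon\mathcal O=\mathbb C[x]$. It shows that the monomials in (B) span $\mathbf Y'$ modulo $\hbar$. The algebra $\mathbf Y'$ is nonnegatively graded by $\deg b_{i,r}=\deg h_{i,r}=r$ and $\deg\hbar=1$. By induction on degree, these monomials span $\mathbf Y'$ over $\mathbb C[\hbar]$.

**Independence.** Apply Lemma 4 to $C=R/\hbar R$. It shows that the standard monomials span $R/\hbar R$ over $\mathbb C[\epsilon]$.

The map $\psi$ induces a homomorphism $R/\hbar R\to U(\mathfrak g\otimes\Lambda)[\epsilon^{\pm1}]$. By Lemma 1 and the classical PBW theorem, the images of the standard monomials are linearly independent over $\mathbb C[\epsilon]$. Hence
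$$R/\hbar R\ \text{ is a free }\mathbb C[\epsilon]\text{-module on the standard monomials.}\tag{4}$$

It follows that $\hbar$ is not a zero divisor in $G=R/\epsilon R$. Indeed, suppose $\hbar a=\epsilon b$ in $R$. By (4), $b=\hbar c$ for some $c\in R$. Since $\hbar$ is invertible in $\mathbf U^\imath[\epsilon^{\pm1}]$, we get $a=\epsilon c$.

Now take a nontrivial $\mathbb C[\hbar]$-linear relation among the standard monomials in $G$. After cancelling a power of $\hbar$, it gives a nontrivial $\mathbb C$-linear relation in $R/(\epsilon R+\hbar R)$. This contradicts (4).

Thus $\Phi$ sends the spanning monomials of $\mathbf Y'$ to a $\mathbb C[\hbar]$-independent family. They are therefore a basis, and $\Phi$ is injective. Since $\Phi$ is surjective, (A) and (B) hold for $\mathbf Y'$. ∎

**Remark.** This also identifies the classical limit. The map $\psi$ sends $R$ into the enveloping algebra of $\mathfrak g\otimes\mathcal O$ over $\mathbb C[\epsilon]$, so it induces a homomorphism $\mathbf Y'/\hbar\mathbf Y'\to U(\mathfrak g[x])$. By (1),
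$$b_{\alpha,r}\mapsto\big(g_\alpha+(-1)^r\omega(g_\alpha)\big)x^r,\qquad h_{i,s}\mapsto2\alpha_i^\vee x^s\quad(s\text{ odd}).$$
These images form a basis of the twisted current algebra, the fixed subalgebra of $gx^r\mapsto\omega(g)(-x)^r$. By (B), $\mathbf Y'$ is a flat deformation of its enveloping algebra.

## 6. Proof of (C): the current Serre relations

We may assume that $\mathfrak g$ is not of type $G_2$. When all $k_l=0$, relation (Y6) is $n!$ times (Y5). So it suffices to prove (Y6) in $\mathbf Y'\cong G$.

Fix $i\ne j$ and $r$. Regard $S$ and $T$ as $\mathbb C[\hbar]$-linear maps on $\mathbb C[\hbar][x_1,\dots,x_n]$, identifying $(k_1,\dots,k_n)$ with $x_1^{k_1}\cdots x_n^{k_n}$. The definition of $T$ shows that it is symmetric in its last two indices and vanishes on multiples of $x_{n-1}+x_n$.

Let $D$ be the difference of the two sides of (Y6). It is invariant under permutations of the variables, so we need only show that it vanishes on symmetric polynomials. We know that $D(1)=0$.

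### Odd power sums

The matrix $([mc_{kl}]_k/m)_{k,l}$ is invertible over $\mathbb C(v)$, since at $v=1$ it is the Cartan matrix. Let $\chi\in\Lambda$ satisfy $\bar\chi=-\chi$. By (U1), some linear combination of the $\operatorname{ad}H_{k,m}$ sends $B_l(g)$ to $\delta_{il}B_l(\chi g)$ and kills every $\Theta_l(g)$.

Take $\chi=((t-t^{-1})/2)^s$ with $s$ odd, and divide by $\epsilon^s$. The resulting derivation preserves $R$. It induces a derivation $\partial_s$ of $G$ with
$$\partial_sb_{l,k}=\delta_{il}\,b_{l,k+s},\qquad \partial_sh_{l,k}=0.$$
Put $p_s=x_1^s+\dots+x_n^s$. Since $x_{n-1}+x_n$ divides $x_{n-1}^s+x_n^s$, we have $\partial_sT(F)=T(p_sF)$. The same formula clearly holds for $S$, and hence for $D$. Therefore $D$ vanishes on $\mathbb C[\hbar][p_1,p_3]$. This settles $n=1$.

For the other cases put
$$Q=(x_1-x_2)^2-\eta^2\quad(n=2),\qquad Q=p_2-x_1x_2-x_1x_3-x_2x_3-3\eta^2\quad(n=3).$$
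The symmetric polynomials are generated over $\mathbb C[\hbar]$ by $p_1,p_3$ and $Q$. So it remains to show that $D(QF)=0$ for symmetric $F$. By polarization, we may take $F=f(x_1)\cdots f(x_n)$ with $f\in\mathbb C[x]$. Put
$$X=b_i(f),\qquad X'=b_i(xf),\qquad X''=b_i(x^2f),\qquad H=h_i\big(xf(x)f(-x)\big).$$
Modulo $x_{n-1}+x_n$, the polynomial $Q$ equals $4(x_2^2-\eta^2/4)$ for $n=2$ and $3(x_3^2-\rho(x_1))$ for $n=3$. So the sums defining $T$ telescope, leaving only the term $s=0$:
$$T(QF)=-4\big([Z,H]+\eta\{H,Y\}\big)\quad(n=2),\qquad T(QF)=-E(f,H)\quad(n=3).\tag{5}$$

### Two commutator identities

We compute $S(QF)$ using only (Y4). Write $a_U=[U,\cdot\,]$ and $\sigma_U=\{U,\cdot\,\}$. In any associative algebra,
$$[a_U,a_V]=a_{[U,V]},\qquad [a_U,\sigma_V]=[\sigma_U,a_V]=\sigma_{[U,V]},$$
$$a_{\{U,V\}}=a_U\sigma_V+a_V\sigma_U,\qquad 2\sigma_{U^2}=a_U^2+\sigma_U^2 .$$
Abbreviate $a_X,a_{X'},a_{X''},\sigma_X,\sigma_{X'}$ to $a,a',a'',\sigma,\sigma'$. Note that $a$ and $\sigma$ commute.

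Relation (Y4) for the nodes $(i,i)$, applied to the pairs $(f,f)$ and $(f,xf)$, gives
$$[X',X]=\eta X^2-H,\qquad [X'',X]=\eta\{X',X\}.$$
Therefore
$$\begin{gathered}\mu:=[a',a]=\eta a\sigma-a_H,\qquad \nu:=[a',\sigma]=[\sigma',a]=\tfrac\eta2(a^2+\sigma^2)-\sigma_H,\\ [a'',a]=\eta(a'\sigma+a\sigma').\end{gathered}\tag{6}$$
Relation (Y4) for the nodes $(i,j)$ gives
$$a'Y=aZ+\kappa\sigma Y,\qquad a''Y=a'Z+\kappa\sigma'Y.\tag{7}$$
Writing $a'\sigma=\sigma a'+\nu$ and using (6) and (7), we obtain
$$\eta a'\sigma Y-\mu Z=a_HZ+\eta(\kappa\sigma^2+\nu)Y.\tag{8}$$

**Case $n=2$.** Here $\kappa=-\eta/2$. Using (6), (7) and (8) in turn,
$$\begin{aligned}\tfrac12S(QF)&=(a''a+aa''-2a'^2-\eta^2a^2)Y\\&=(2aa''+\eta a\sigma'+\eta a'\sigma-2a'^2-\eta^2a^2)Y\\&=2(\eta a'\sigma Y-\mu Z)-\eta^2a^2Y\\&=2a_HZ-2\eta\sigma_HY .\end{aligned}$$
By (5), $S(QF)=T(QF)$.

**Case $n=3$.** Here $\kappa=-\eta$, and $\frac16S(QF)=(\Sigma_1-\Sigma_2-3\eta^2a^3)Y$, where
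$$\Sigma_1=a''a^2+aa''a+a^2a'',\qquad \Sigma_2=a'^2a+a'aa'+aa'^2.$$
Moving $a$ to the left with (6) gives
$$\begin{aligned}\Sigma_1&=3a^2a''+3\eta a(a'\sigma+a\sigma')+\eta(\mu\sigma+a\nu),\\ \Sigma_2&=3aa'^2+2\mu a'+a'\mu\\&=3aa'^2+3\eta aa'\sigma+\eta(\mu\sigma-2a\nu)-2a_Ha'-a'a_H .\end{aligned}$$
Hence
$$\Sigma_1-\Sigma_2=3a\,(aa''+\eta a\sigma'-a'^2+\eta\nu)+2a_Ha'+a'a_H .$$
By (7) and (8), the operator in parentheses sends $Y$ to
$$\eta a'\sigma Y-\mu Z+\eta\nu Y=a_HZ+\eta^2a^2Y-2\eta\sigma_HY.$$
So
$$\tfrac16S(QF)=3aa_HZ+(2a_Ha'+a'a_H-6\eta a\sigma_H)Y .$$
On the other hand, the definition of $E$ and the identity $a_{\{X,H\}}=a\sigma_H+a_H\sigma$ give
$$-E(f,H)=3a_H(aZ-\eta\sigma Y)+6aa_HZ+(a_Ha'+2a'a_H-12\eta a\sigma_H)Y .$$
By (7), $aZ-\eta\sigma Y=a'Y$, so the right side equals $\frac13S(QF)$. By (5),
$$S(QF)=3T(QF)=(\operatorname{Cyc}T)(QF).$$

Thus $D=0$ in all cases. This proves (C), and with Section 5 it proves the theorem. ∎
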